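# A short proof of the two-parameter Dolgopyat estimate in its optimal range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petkov and Stoyanov stated a Dolgopyat-type estimate for the Ruelle operators $L_{f-(a+ib)\tau+(c+iw)g}$ of an Axiom A flow, for $\alpha$-Hölder $f,g$ and $|w|\le B|b|$. That range is too large. We prove the estimate for $|w|\,[g]_\alpha\le\kappa|b|^\alpha$, and show that this is optimal up to the value of $\kappa$. The proof uses no invariant cones, no Dolgopyat operators and no smoothing. A variance identity shows that a fixed power of the operator is a strict contraction in a single norm.

## 1. Results

Let $\varphi_t$ be a $C^2$ weak mixing Axiom A flow on a complete Riemannian manifold, and let $\Lambda$ be a basic set. Fix a Markov family of pseudo-rectangles $R_i=[U_i,S_i]$ with aperiodic transition matrix. Let $\sigma$ be the shift map on $U=\bigcup U_i$ and $\tau$ the return time. Put
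$$L_uh(x)=\sum_{\sigma y=x}e^{u(y)}h(y),\qquad \|h\|_{\beta,b}=\|h\|_\infty+\frac{|h|_\beta}{|b|}.$$
We make the Standing Assumptions of [St, PS3], recalled in Section 4: (A) Lipschitz holonomies, (B) local non-integrability, and (C) regular distortion.

The main theorem of [PS3] (Theorem 1 there) concerns the estimate
$$\big\|L^m_{f-(a+ib)\tau+(c+iw)g}\,h\big\|_{\beta,b}\le C\,e^{m\Pr(f)}\rho^m|b|^\epsilon\|h\|_{\beta,b}\qquad(m\ge1,\ h\in C^\beta(U)),\tag{1}$$
where $\rho<1$ and $\Pr$ is the pressure. It asserts (1) for all real $f,g\in C^\alpha$, all $B>0$, small $|a|,|c|$, large $|b|$, and $|w|\le B|b|$.

**That statement is false, so it cannot be proved as printed.** For $g=\tau/B$, $w=Bb$ and $a=c=0$, the operator is $L_f$, whose spectral radius is $e^{\Pr(f)}$. The authors have acknowledged in a corrigendum [PS4] that the condition on $w$ must be changed. We prove the estimate in the largest possible range. Below, $[\,\cdot\,]_\alpha$ is the Hölder seminorm defined in Section 2. It is finite on $C^\alpha$.

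**Theorem A.** *Let $0<\beta\le\alpha\le1$. There are $\kappa>0$ and $b_0\ge1$, depending only on the flow, the Markov family and $\alpha$, with the following property. For all real $f,g$ with $[f]_\beta,[g]_\alpha<\infty$ and all $\epsilon>0$, there are $\rho\in(0,1)$ and $a_0,C>0$ such that (1) holds whenever*
$$|a|,|c|\le a_0,\qquad |b|\ge b_0,\qquad |w|\,[g]_\alpha\le\kappa|b|^\alpha .$$

**Theorem B.** *There are a flow and a Markov family satisfying all the assumptions for which the following holds. For every $\alpha\in(0,1]$, $B>0$ and unbounded set $\mathcal B\subset[1,\infty)$, there is a real $g\in C^\alpha(U)$ such that (1) fails along $b\in\mathcal B$, $b\to\infty$, $w=Bb^\alpha$, $a=c=0$. It fails for every Hölder $f$ and all $C,\epsilon>0$ and $\rho<1$.*

Consequently, **the statement of [PS3], with its range replaced by $|w|\le\Gamma(|b|)$, is true if and only if $\Gamma(b)=o(b^\alpha)$.** Theorem A contains every true statement of this form. The original range can be recovered under a further hypothesis on $g$.

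**Corollary C.** *Suppose that $[f]_\beta,[g]_1<\infty$ and that $\tau-tg$ has property (NI) of Section 2 for every $|t|\le B$. Then (1) holds for small $|a|,|c|$, large $|b|$ and all $|w|\le B|b|$.*

### Previous results

Estimates of type (1) with $g=0$ originate with Dolgopyat [D]. Naud [N] treated convex cocompact surfaces, and Stoyanov [St] proved them under (A)–(C). Certain small Lipschitz perturbations of $\tau$ are treated in [PS1]. Two parameters appear in [PS2], in ranges $|w|\le B|b|^\nu$. By Theorems A and B, such a range is valid for all $g\in C^\alpha$ exactly when $\nu<\alpha$.

The corrigendum [PS4] repairs the proof in [PS3] under a modified condition on $w$. It also weakens the large deviation application, which is not considered here. I have seen only the abstract and opening paragraph of [PS4], so I do not quote its condition.

These proofs follow Dolgopyat's scheme. One builds a family of auxiliary operators on a cone of positive functions, and selects one of them at each step to majorize the iterate. Hölder data are then handled by Lipschitz approximation. There are proofs of related estimates without cones of functions, such as [L, T, CF], but they use oscillatory integrals and a smooth reference measure.

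### What is new

Besides the sharp range, there are two simplifications, both new as far as I know.

1. The auxiliary operators, cones and majorants are replaced by one variance computation (Lemma 3). It applies to any Gibbs measure, and directly to Hölder data.
2. The construction of directions and inverse branches in [St, Lemma 4.2] is replaced by a Baire category argument (Section 4.2).

The idea of gaining in $L^2$ from cancellation between branches is Dolgopyat's. The use of maximal cylinders and of properties (G1), (G2) below is Stoyanov's. The integrated oscillation seminorm is in the spirit of Keller [K]. The proof of Theorem A quotes only standard facts on hyperbolic flows and Markov families [B], and the Ruelle–Perron–Frobenius theorem [PP].

## 2. Notation and geometric input

Let $\Sigma$ be the one-sided subshift of the Markov family and $\pi:\Sigma\to U$ the coding map. We lift all functions to $\Sigma$. For $x_0=y_0$ put $d(x,y)=d(\pi x,\pi y)$. Whenever we write $d(x,y)$ for sequences, $x_0=y_0$ is understood.

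As in [PS2], $|h|_\beta$ is the least $K$ such that $|h(x)-h(y)|\le Kd(x,y)^\beta$. The seminorm $[u]_\alpha$ is defined in the same way, using only pairs that also have $x_1=y_1$. This allows for the jumps of $\tau$.

For a word $v$ of length $n$ that may precede $x$, write
$$u_v(x)=\sum_{j=0}^{n-1}u(\sigma^j(vx)).$$
Sums over $v$ run over these words. Hyperbolicity and (A) give $[\tau]_1<\infty$, and constants $K$ and $\gamma_1>\gamma>1$ with
$$K^{-1}\gamma_1^{-n}d(x,y)\le d(vx,vy)\le K\gamma^{-n}d(x,y).\tag{2}$$
Summing a geometric series gives
$$|u_v(x)-u_v(y)|\le K_\alpha[u]_\alpha\, d(x,y)^\alpha.\tag{3}$$

A *past* is a left-infinite admissible word $\omega$ that may precede $x_0$. Let $\omega|n$ denote its last $n$ symbols, and set
$$D_\omega(x,y)=\lim_{n\to\infty}\big(\tau_{\omega|n}(x)-\tau_{\omega|n}(y)\big),\qquad \Psi(x,y)=\sup_{\omega,\omega'}|D_\omega(x,y)-D_{\omega'}(x,y)|.$$
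By (2) and (3) the limit exists, and every word $v$ ending in $\omega|\ell$ satisfies
$$|\tau_v(x)-\tau_v(y)-D_\omega(x,y)|\le K'\gamma^{-\ell}d(x,y).\tag{4}$$

A *cylinder* is the set of sequences beginning with a given word. Appending $\ell$ symbols to the word gives a subcylinder of *co-length* $\ell$.

**Proposition 1.** *Under (A)–(C) there is $\delta>0$ such that the following hold, uniformly over all cylinders $Z$.*

- **(G1)** *Subcylinders of $Z$ of co-length one have diameter at least $\delta\operatorname{diam}Z$.*
- **(G2)** *Subcylinders of $Z$ of co-length $\ell$ have diameter $o(1)\operatorname{diam}Z$ as $\ell\to\infty$.*
- **(NI)** *There are $x,y\in Z$ with $\Psi(x,y)\ge\delta\operatorname{diam}Z$.*

This is proved in Section 4.

For small $r>0$, the *$r$-cell* of $x$ is the cylinder given by the shortest prefix of $x$ whose cylinder has diameter at most $r$. The cells form a finite partition of $\Sigma$, and every cylinder of diameter at most $r$ lies in a cell. Cells have diameter at least $\delta r$ by (G1), and length $O(\log(1/r))$ by (2).

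## 3. Proof of Theorem A

In this section $C$ denotes constants independent of $a,c\in[-1,1]$, of $b,w$, of the number of iterates, and of the function being iterated.

### 3.1. Normalization

Put $F=f-a\tau+cg$ and $\phi=-b\tau+wg$. By the Ruelle–Perron–Frobenius theorem, $e^{-n\Pr(F)}L_F^n1$ converges uniformly to a positive eigenfunction $h_F$. By (3), $|\log h_F|_\beta\le C$. The eigenvalue equation and aperiodicity then give $\max h_F\le C\min h_F$. For $|v|=n$ set
$$p_v(x)=e^{F_v(x)-n\Pr(F)}\,h_F(vx)/h_F(x).$$
Then $p_{uv}(x)=p_u(vx)p_v(x)$, and for $x_0=y_0$,
$$\sum_{|v|=n}p_v(x)=1,\quad p_v(x)\ge e^{-Cn},\quad p_v(x)\le Cp_v(y),\quad |p_v(x)-p_v(y)|\le Cp_v(y)d(x,y)^\beta.\tag{5}$$
Define
$$\mathcal M^nh(x)=\sum_{|v|=n}p_v(x)h(vx),\qquad \mathcal L^nh(x)=\sum_{|v|=n}p_v(x)e^{i\phi_v(x)}h(vx).$$
The equilibrium state $\mu$ of $F$ satisfies $\int\mathcal Mh\,d\mu=\int h\,d\mu$. By Jensen's inequality, $\mathcal M$ and $\mathcal L$ have norm at most one on $L^2(\mu)$. They also do not increase the sup norm.

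Since $\mu(vZ)=\int_Zp_v\,d\mu$, (5) and aperiodicity give the usual Gibbs bound
$$\mu(Z')\ge C^{-1}\mu(Z)\quad\text{for each subcylinder $Z'\subset Z$ of co-length one,}\tag{6}$$
and cylinders of length one have measure at least $C^{-1}$.

### 3.2. Two families of branches

Let $\lambda=1/(K_1[\tau]_1)$ and $r=\lambda/|b|$. Choose $b_0\ge1$ so that, for $|b|\ge b_0$, $r$ is less than $1/2$ and less than the diameter of each cylinder of length one. From now on, "cell" means $r$-cell.

By (NI) and (G1), there is a constant $s\in(0,1/10]$ such that each cell contains points $x^*,y^*$, with pasts $\omega,\omega'$, for which
$$|b|\,|D_\omega(x^*,y^*)-D_{\omega'}(x^*,y^*)|\ge10s .$$
Fix $\ell$ so large that $K'\gamma^{-\ell}\lambda\le s$ and the factor $o(1)$ in (G2) is at most $s$. Define $\kappa$ by $K_\alpha\kappa\lambda^\alpha=s$. By (3) and the hypothesis on $w$,
$$|b|\,|\tau_v(x)-\tau_v(y)|\le \frac{d(x,y)}r,\qquad |w|\,|g_v(x)-g_v(y)|\le s\Big(\frac{d(x,y)}r\Big)^\alpha.\tag{7}$$
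This is the only use of that hypothesis.

**Lemma 2.** *Each cell $Z$ has subsets $X,Y$ of measure at least $C^{-1}\mu(Z)$ with the following property. Let $x\in X$, $y\in Y$ and $n\ge\ell$, and put $\zeta_v=e^{i(\phi_v(y)-\phi_v(x))}$. There are two families of words of length $n$, each of total weight $\sum p_v(x)\ge C^{-1}$, such that $|\zeta_v-\zeta_{v'}|\ge s$ for all $v$ in the first and $v'$ in the second.*

*Proof.* Let $X\ni x^*$ and $Y\ni y^*$ be the subcylinders of $Z$ of co-length $\ell$. The bound on their measures follows from (6). Take the words ending in $\omega|\ell$, and the words ending in $\omega'|\ell$. Their total weights are $p_{\omega|\ell}(x)$ and $p_{\omega'|\ell}(x)$. Both are at least $e^{-C\ell}$, whatever $n$ is.

For $v$ in the first family, $\phi_v(y)-\phi_v(x)$ is within $4s$ of $bD_\omega(x^*,y^*)$. Indeed, by (7), dropping $g$ costs at most $s$, and moving $x,y$ to $x^*,y^*$ costs at most $2s$. Applying (4) costs at most $s$. The same holds for $v'$ and $\omega'$.

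The two phases therefore differ by at least $2s$. By (7) they differ by at most $2+2s<\pi$. Hence $|\zeta_v-\zeta_{v'}|\ge 4s/\pi\ge s$. ∎

### 3.3. Cancellation

**Lemma 3.** *There is $\eta\in(0,1)$, independent of $n$ and of the parameters, with the following property. If $n\ge\ell$ and $H$ is constant on each set $vZ$, where $|v|=n$ and $Z$ is a cell, then*
$$\|\mathcal L^nH\|_2\le(1-\eta)\|H\|_2 .$$

*Proof.* Put $G=\mathcal L^nH$, $Q=\mathcal M^n|H|^2$ and $V=Q-|G|^2$. Fix a cell $Z$, and let $H_v$ be the value of $H$ on $vZ$. For $x\in Z$, the number $V(x)$ is the variance of $e^{i\phi_v(x)}H_v$ under the probability vector $(p_v(x))_v$. Thus
$$V(x)=\sum_vp_v(x)\,\big|H_v-e^{-i\phi_v(x)}G(x)\big|^2 .$$
Take $x\in X$ and $y\in Y$. The same numbers $H_v$ occur in $V(x)$ and in $V(y)$. Eliminating them by the triangle inequality, and using $p_v(x)\le Cp_v(y)$, we get
$$\sum_vp_v(x)\,|\zeta_vG(x)-G(y)|^2\le C\big(V(x)+V(y)\big).$$
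By Lemma 2, $|\zeta_vG(x)-G(y)|\ge\frac s2|G(x)|$ on the whole of at least one of the two families. Hence $|G(x)|^2\le C(V(x)+V(y))$. Since $Q=\sum_vp_v|H_v|^2$ on $Z$, (5) gives
$$\sup_ZQ\le CQ(x)=C\big(|G(x)|^2+V(x)\big)\le C\big(V(x)+V(y)\big).$$
Averaging over $x\in X$ and $y\in Y$ gives $\int_ZQ\,d\mu\le C\int_ZV\,d\mu$. Summing over the cells gives
$$\|H\|_2^2\le C\big(\|H\|_2^2-\|G\|_2^2\big),$$
which is the claim. ∎

### 3.4. A contracted norm

Let $\Omega h$ be the step function whose value on a cell $Z$ is the least $K$ such that
$$|h(x)-h(y)|\le K\,(d(x,y)/r)^\beta\qquad(x,y\in Z).$$
By (7), $|e^{i\phi_v(x)}-e^{i\phi_v(y)}|\le2(d(x,y)/r)^\beta$; for $d(x,y)\ge r$ this is trivial. Together with (5), this gives, for all $x,y$ with $x_0=y_0$,
$$|\mathcal L^nh(x)-\mathcal L^nh(y)|\le C\sum_vp_v(y)\Big[\Big(\frac{d(x,y)}r\Big)^\beta|h(vx)|+|h(vx)-h(vy)|\Big].\tag{8}$$

Put $\theta=\gamma^{-\beta}$. Let $n\ge\ell$ be so large that $K\gamma^{-n}\le1$ in (2). For each cell $Z$, the cylinder $vZ$ then lies in a single cell. Hence
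$$|h(vx)-h(vy)|\le C\theta^n\,(d(x,y)/r)^\beta\,\Omega h(vz)\qquad(x,y,z\in Z).\tag{9}$$
This has two consequences.

First, let $H$ be the function obtained by averaging $h$ over each set $vZ$ with respect to $\mu$. Then $\|H\|_2\le\|h\|_2$, Lemma 3 applies to $H$, and $|h-H|\le C\theta^n\Omega h$ by (9).

Second, (9) gives $|h(vx)|\le|h(vz)|+C\theta^n\Omega h(vz)$. Inserting this and (9) in (8), and using $p_v(y)\le Cp_v(z)$, we obtain the pointwise bound $\Omega\mathcal L^nh\le C\mathcal M^n(|h|+\theta^n\Omega h)$.

So there is a constant $C_*$, independent of $n$, such that
$$\begin{aligned}\|\mathcal L^nh\|_2&\le(1-\eta)\|h\|_2+C_*\theta^n\|\Omega h\|_2,\\ \|\Omega\mathcal L^nh\|_2&\le C_*\|h\|_2+C_*\theta^n\|\Omega h\|_2 .\end{aligned}$$
Define
$$\|h\|_*=\|h\|_2+\frac{\eta}{2C_*}\|\Omega h\|_2 .$$
For a sufficiently large $N$, independent of the parameters,
$$\|\mathcal L^Nh\|_*\le\Big(1-\frac\eta2\Big)\|h\|_2+(C_*+1)\theta^N\|\Omega h\|_2\le\Big(1-\frac\eta2\Big)\|h\|_* .\tag{10}$$

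### 3.5. Return to the Hölder norm

Cells have length $O(1+\log|b|)$, so by (6) their measure is at least $C^{-1}|b|^{-C}$. At every point of a cell $Z$ we have $\sup_Z|h|\le|h|+\Omega h$. Therefore $\|h\|_\infty\le C|b|^C\|h\|_*$. Also $\|h\|_*\le C|b|\,\|h\|_{\beta,b}$.

Iterating (10), and recalling that $\mathcal L$ does not increase the sup norm, we find constants $E\ge1$ and $\rho_0<1$ with
$$\|\mathcal L^mh\|_\infty\le C|b|^E\rho_0^m\|h\|_{\beta,b}\qquad(m\ge0).\tag{11}$$
By (8), (2) and $r^{-\beta}\le C|b|$,
$$\|\mathcal L^nh\|_{\beta,b}\le C\|h\|_\infty+C\theta^n\|h\|_{\beta,b}\qquad(n\ge0).\tag{12}$$
In particular $\|\mathcal L^m\|_{\beta,b}\le C$. Apply (12) with $n=\lceil m/2\rceil$ to $\mathcal L^{\lfloor m/2\rfloor}h$, and use (11). This gives $\|\mathcal L^m\|_{\beta,b}\le C|b|^E\rho_1^m$ for some $\rho_1<1$. With $t=\min(1,\epsilon/E)$, the two bounds combine to give
$$\|\mathcal L^m\|_{\beta,b}\le C\min\big(1,|b|^E\rho_1^m\big)\le C|b|^\epsilon\rho_1^{tm}.$$

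Finally,
$$L^m_{F+i\phi}h=e^{m\Pr(F)}\,h_F\,\mathcal L^m(h/h_F).$$
After rescaling $h_F$ to have maximum one, multiplication by $h_F^{\pm1}$ is uniformly bounded in $\|\cdot\|_{\beta,b}$. For $|a|,|c|\le a_0$ we have $\Pr(F)\le\Pr(f)+a_0(\|\tau\|_\infty+\|g\|_\infty)$. Choose $a_0\in(0,1]$ so that
$$\rho=\rho_1^t\,e^{a_0(\|\tau\|_\infty+\|g\|_\infty)}<1 .$$
This proves (1), and so Theorem A. ∎

*Proof of Corollary C.* The only properties of $\tau$ used in this section are $[\tau]_1<\infty$ and (NI). So Theorem A, with $\alpha=1$, holds with $\tau-tg$ in place of $\tau$ for each $|t|\le B$. Since
$$-(a+ib)\tau+(c+iw)g=-(a+ib)(\tau-tg)+\big((c-ta)+i(w-tb)\big)g,$$
we obtain (1) for $w/b$ in a neighbourhood of $t$. Finitely many of these neighbourhoods cover $[-B,B]$. ∎

## 4. Proof of Proposition 1

We first recall the assumptions. For nearby $p,q\in\Lambda$, let $[p,q]\in W^s_{\rm loc}(p)$ and the small time $\Delta(p,q)$ be defined by $\varphi_{\Delta(p,q)}[p,q]\in W^u_{\rm loc}(q)$. Put
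$$\mathbb B_T(z,\varepsilon)=\{y\in\Lambda\cap W^u_{\rm loc}(z):\ d(\varphi_ty,\varphi_tz)\le\varepsilon\text{ for }0\le t\le T\}.$$
A vector $\xi\in E^u(z)$ is *tangent to $\Lambda$* if $\exp^u_z(t_n\xi_n)\in\Lambda$ for some $\xi_n\to\xi$ and $0\ne t_n\to0$.

**(A)** The local holonomy maps over $\Lambda$ are uniformly Lipschitz.

**(B)** There are $z_0\in\Lambda$, an open neighbourhood $O$ of $z_0$ in $\Lambda\cap W^u_{\rm loc}(z_0)$, and $\theta_0\in(0,1)$ with the following property. Let $\hat z\in O$, let $\xi$ be a unit vector tangent to $\Lambda$ at $\hat z$, and let $\varepsilon>0$ be small. Then there are $\tilde z\in\Lambda\cap W^u_\varepsilon(\hat z)$, points $y_1,y_2\in\Lambda\cap W^s_\varepsilon(\tilde z)$ and $\delta_1>0$ such that
$$\big|\Delta(\exp^u_z\mathbf v,[z,y_1])-\Delta(\exp^u_z\mathbf v,[z,y_2])\big|\ge\delta_1\|\mathbf v\|$$
for all $z\in O$ close to $\tilde z$ and all small $\mathbf v\in E^u(z)$ with $\exp^u_z\mathbf v\in\Lambda$ and $\langle\mathbf v,\xi_z\rangle\ge\theta_0\|\mathbf v\|$. Here $\xi_z$ is the parallel translate of $\xi$ along the geodesic in the leaf from $\hat z$ to $z$.

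**(C)** There is $\varepsilon_0>0$ such that, for $0<\varepsilon'\le\varepsilon\le\varepsilon_0$, the ratio
$$\operatorname{diam}\mathbb B_T(z,\varepsilon')\,/\operatorname{diam}\mathbb B_T(z,\varepsilon)$$
has a positive lower bound for fixed $\varepsilon',\varepsilon$, and tends to zero as $\varepsilon'\to0$ for fixed $\varepsilon$. Both statements are uniform in $z\in\Lambda$ and $T>0$.

*Remark on (B).* In [PS3] one letter $\epsilon$ bounds both $d(\hat z,z_0)$ and $d(\tilde z,\hat z)$. We read the condition, as above, as allowing $\tilde z$ to be arbitrarily close to $\hat z$. We use (B) only to obtain (NI). In [PS3] it is used only through Lemma 3 there, whose parts (b) and (d) also yield (NI). So Section 3 needs no more non-integrability than [PS3] uses. We do not rely on that lemma.

### 4.1. Diameters

Properties (G1) and (G2) are due to Stoyanov [St, §3]. We include the short argument, identifying cylinders with their images in $U$.

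Let $Z=v[i]$, and fix $x$ with $x_0=i$. By the Markov property, $\varphi_{\tau_v(x)}Z$ is the image of $U_i$ under a local holonomy, and subcylinders correspond to subcylinders. These holonomies are uniformly bi-Lipschitz. Each of the finitely many cylinders of length two contains a ball of its unstable leaf in $\Lambda$.

Put $T=\tau_v(x)-T_0$ with $T_0$ a large constant. Backward contraction of unstable leaves and (2) give constants $\varepsilon'\in(0,\varepsilon_0]$ and $C$, independent of $Z$, such that:

1. $Z\subset\mathbb B_T(z,\varepsilon_0/2)$ for every $z\in Z$.
2. Each subcylinder $Z'$ of co-length one contains some $\mathbb B_T(z',\varepsilon')$.
3. Each subcylinder $Z''$ of co-length $\ell$ lies in $\mathbb B_T(z,C\gamma^{-\ell})$ for every $z\in Z''$.

By items 1 and 2 and the first part of (C), every $z\in Z$ satisfies
$$\operatorname{diam}Z\le\operatorname{diam}\mathbb B_T(z,\varepsilon_0/2)\le\operatorname{diam}\mathbb B_T(z',\varepsilon_0)\le C\operatorname{diam}Z'\le C\operatorname{diam}Z .$$
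This proves (G1). Combined with item 3 and the second part of (C), it proves (G2). The finitely many cylinders with $T\le0$ affect only the constants, by (2) and because all cylinders have positive diameter.

### 4.2. Non-integrability

We prove the stronger statement that $\Psi(x,y)\ge C^{-1}d(x,y)$ whenever $x_0=y_0$.

**Step 1: an open set on which all directions are good.** Fix a small $\varepsilon_1>0$ and shrink $O$. For $p,q\in O$ put
$$\Theta(p,q)=\max\{|\Delta(q,z)|:\ z\in\Lambda\cap W^s_{\varepsilon_1}(p)\}.$$
By compactness $\Theta$ is upper semicontinuous. Hence the sets
$$A_n=\{p\in O:\ \Theta(p,q)\ge d(p,q)/n\text{ for all }q\in O\text{ with }d(p,q)<1/n\}$$
are closed in $O$.

Call a unit vector $\xi\in E^u(p)$ *flat* if there are $q_n=\exp^u_p\mathbf v_n\in O$ with
$$0\ne\mathbf v_n\to0,\qquad \mathbf v_n/\|\mathbf v_n\|\to\xi,\qquad \Theta(p,q_n)=o(\|\mathbf v_n\|).$$
Flat vectors are tangent to $\Lambda$. By compactness of the sphere, every point outside $\bigcup A_n$ has a flat vector.

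Trivialize $E^u$ over $O$ by a continuous orthonormal frame. Cover the unit sphere by finitely many sets of diameter less than $(1-\theta_0)/2$. Let $N_j$ be the set of points having a flat vector in the $j$th of these sets. The sets $A_n$ and $N_j$ cover the locally compact space $O$. By Baire's theorem, one of them is dense in a nonempty open set $O'\subset O$.

Suppose it is some $N_j$. Apply (B), with $\varepsilon$ very small, to a point $\hat z\in N_j\cap O'$ and its flat vector $\xi$ in the $j$th set. Then $\tilde z\in O'$, so we can choose $z\in N_j$ as close to $\tilde z$ as we wish. Its flat vector $\xi'$ in the $j$th set satisfies $\|\xi'-\xi_z\|<1-\theta_0$, and hence $\langle\xi',\xi_z\rangle>\theta_0$. Also $[z,y_1],[z,y_2]\in W^s_{\varepsilon_1}(z)$. Along the sequence defining $\xi'$, (B) gives
$$\delta_1\|\mathbf v_n\|\le2\Theta(z,q_n)=o(\|\mathbf v_n\|),$$
a contradiction.

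So some closed set $A_n$ contains $O'$. After shrinking $O'$,
$$\Theta(p,q)\ge d(p,q)/n\qquad(p,q\in O').\tag{13}$$

**Step 2: passage to the coding.** Let $\pi(\omega,x)\in R_{x_0}$ be the point with past $\omega$ and future $x$. It lies on the local strong stable leaf of $\pi x$. Flowing $\pi(\omega,x)$ and $\pi(\omega,y)$ backwards for the times $\tau_{\omega|k}(x)$ and $\tau_{\omega|k}(y)$ gives points whose distance tends to zero as $k\to\infty$. Hence $\varphi_{D_\omega(x,y)}\pi(\omega,y)$ lies on the local strong unstable leaf of $\pi(\omega,x)$. Applying this to two pasts gives the usual formula
$$\Delta\big(\varphi_{D_\omega(x,y)}\pi(\omega,y),\ \pi(\omega',x)\big)=D_{\omega'}(x,y)-D_\omega(x,y).\tag{14}$$

By transitivity and the local product structure, $O'$ contains a point $p_0$ with dense forward orbit. Since stable leaves contract, for some large $t$ the set $\varphi_t(\Lambda\cap W^s_{\varepsilon_1}(p_0))$ lies in the interior of $R_1$. Fix this $t$, and then shrink $O'$ around $p_0$.

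For each $p\in O'$, flowing for a time close to $t$ now carries $\Lambda\cap W^s_{\varepsilon_1}(p)$ into the stable fibre of $R_1$ over a point $\bar p\in U_1$. By (A), the map $p\mapsto\bar p$ is bi-Lipschitz onto an open subset of $U_1$.

The value of $\Delta$ is unchanged when both arguments are flowed for the same time and remain close. So (14) gives $\Theta(p,q)\le\Psi(x,y)$ whenever $\pi x=\bar p$ and $\pi y=\bar q$. By (13), $\Psi\ge C^{-1}d$ on some cylinder $Z_0$.

**Step 3: from one cylinder to all.** For each symbol $i$, choose a word $v$ with $v[i]\subset Z_0$. For $x_0=y_0=i$ we have
$$D_{\omega v}(x,y)=\tau_v(x)-\tau_v(y)+D_\omega(vx,vy).$$
Using the lower bound in (2) for these finitely many words, we get
$$\Psi(x,y)\ge\Psi(vx,vy)\ge C^{-1}d(vx,vy)\ge (C')^{-1}d(x,y).$$
This proves (NI), and completes the proof of Proposition 1. ∎

## 5. Proof of Theorem B

Take the geodesic flow of a non-elementary Schottky surface, with $\Lambda$ its non-wandering set. It is a weak mixing contact flow with one-dimensional stable and unstable laminations. It therefore satisfies (A)–(C); see the paragraph preceding Corollary 1.2 in [St].

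Use a Markov family given by the Schottky coding. Then $\pi$ is a homeomorphism onto a Cantor set. Distinct cylinders of length two are a positive distance apart, so $\tau$ is Lipschitz on $U$. Bounded distortion of the one-dimensional inverse branches then gives $d(x,y)\ge C^{-1}\operatorname{diam}Z$, where $Z$ is the smallest cylinder containing $x$ and $y$. In particular,
$$\text{distinct $r$-cells are at distance at least } r/C.\tag{15}$$

For $\alpha=1$, take $g=\tau/B$, as in Section 1.

Let $\alpha<1$. We construct Lipschitz functions $g_k$ inductively, starting from $g_0=0$. Constants $C$ below do not depend on $k$. Given $g_{k-1}$, choose a large $b_k\in\mathcal B$ such that, with $w_k=Bb_k^\alpha$,
$$b_k\ge2,\qquad b_k\ge b_{k-1}^2\ \ (\text{if }k>1),\qquad w_k|g_{k-1}|_1\le b_k .$$
The function $b_k\tau-w_kg_{k-1}$ has Lipschitz constant at most $Cb_k$. On each $(1/b_k)$-cell, subtract from it a multiple of $2\pi$ so as to obtain a function $u_k$ with $\|u_k\|_\infty\le C$. By (15),
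$$|u_k(x)-u_k(y)|\le C\min\big(1,b_kd(x,y)\big).$$
Put $g_k=g_{k-1}+u_k/w_k$. Then $w_kg_k-b_k\tau$ takes values in $2\pi\mathbb Z$.

Let $g=\lim g_k$. Since $b_{k+1}\ge2b_k$ and $0<\alpha<1$,
$$|g(x)-g(y)|\le C\sum_kb_k^{-\alpha}\min\big(1,b_kd(x,y)\big)\le Cd(x,y)^\alpha,$$
so $g\in C^\alpha(U)$. Moreover,
$$w_k\|g-g_k\|_\infty\le Cb_k^\alpha b_{k+1}^{-\alpha}\le Cb_k^{-\alpha}.$$
Thus $w_kg-b_k\tau$ is everywhere within $Cb_k^{-\alpha}$ of $2\pi\mathbb Z$.

Take $m=\lfloor b_k^{\alpha/2}\rfloor$. Every term in the sum defining $L^m_{f-ib_k\tau+iw_kg}1$ has argument $O(b_k^{-\alpha/2})$. For large $k$, therefore,
$$\big|L^m_{f-ib_k\tau+iw_kg}1\big|\ge\tfrac12L_f^m1\ge C^{-1}e^{m\Pr(f)} .$$
Since $\rho^mb_k^\epsilon\to0$, this contradicts (1) for $h=1$. ∎
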